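# Short Lyapunov-function proofs of the angular asymptotics of random walks with asymptotically zero drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** MacPhee, Menshikov and Wade proved that a weakly isotropic Markov chain on $\mathbb Z^d$, with bounded second moments and drift $O(1/|x|)$, leaves every cone almost surely. We prove this under the same hypotheses by writing down one explicit supermartingale. The only tools are Taylor's formula and the supermartingale convergence theorem. The same tools prove their companion theorem on limiting directions under a weaker moment assumption, and give a polynomial tail bound for the exit time.

## 1. Results and previous work

Let $d\ge2$ and let $(\xi_t)_{t\ge0}$ be a time-homogeneous Markov chain on $S\subseteq\mathbb Z^d$. Write $\mathbb P_x,\mathbb E_x$ for the chain started at $x$. Put
$$\Delta=\xi_1-\xi_0,\qquad \mu(x)=\mathbb E_x\Delta,\qquad \hat x=x/|x|\quad(\hat 0=0).$$
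We use two assumptions.

* **(A1)** There are $\kappa>0$ and $k,n_0\in\mathbb N$ such that $\mathbb P_x(\xi_{n_0}=x+y)\ge\kappa$ for all $x\in S$ and all $y\in\{\pm ke_1,\dots,\pm ke_d\}$.
* **(M$_p$)** $B:=\sup_{x\in S}\mathbb E_x|\Delta|^p<\infty$.

The standing assumptions of [1] are (A1) and (M$_2$). For a unit vector $u$ and $\alpha\in(0,\pi)$, set
$$W=\{x\in\mathbb R^d: u\cdot x\ge|x|\cos\alpha\},\qquad \tau=\inf\{t\ge0:\xi_t\notin W\}.$$

**Theorem 1** ([1, Theorem 2.1]). *Assume (A1), (M$_2$) and $|\mu(x)|=O(|x|^{-1})$ as $|x|\to\infty$. Then $\mathbb P_x(\tau<\infty)=1$ for every $u$, every $\alpha\in(0,\pi)$ and every $x\in S$.*

In [1] the cone is open. Leaving the closed cone $W$ implies leaving its interior, so that statement is included. The complement of $W$ is an arbitrary open circular cone, so the walk also hits every such cone.

**Theorem 2** ([1, Theorem 2.2] when $p=2$). *Let $\beta\in(0,1)$. Assume (A1), and (M$_p$) for some $p>1+\beta$. Put $\mu_\perp(x)=\mu(x)-(\mu(x)\cdot\hat x)\hat x$. Suppose that for some $c,\delta>0$ and all large $|x|$,*
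$$\mu(x)\cdot\hat x\ge c|x|^{-\beta},\qquad |\mu_\perp(x)|=O(|x|^{-\beta-\delta}).$$
*Then, from any starting point, almost surely $|\xi_t|\to\infty$ and $\hat\xi_t$ converges. The support of the law of the limit is the whole unit sphere.*

**Theorem 3.** *Under the hypotheses of Theorem 1, for each cone $W$ there are $C,\gamma>0$ such that*
$$\mathbb P_x(\tau>t)\le C\left(\frac{1+|x|^2}{t}\right)^{\gamma}\qquad(x\in S,\ t>0).$$

### Previous proofs

The proof of Theorem 1 in [1, §4] takes eight lemmas. It splits the walk into a symmetric random walk and a non-Markovian remainder. The first part is handled by the central limit theorem and the Lévy and Hoeffding inequalities. The second is handled by maximal inequalities, conditionally on the path of the first. The resulting hitting estimate is then chained through a covering by narrow cones.

The same authors gave a second proof in [2], for $d=2$ and bounded jumps. It uses a simpler decomposition and estimates for exit from rectangles. It also covers hitting a thickened half-line, which we do not consider. In that setting, [2] proves a polynomial tail bound for $\alpha<\pi/2$ and leaves open the extension of its moment theorem to $\alpha\ge\pi/2$.

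The proof of Theorem 2 in [1, §5] uses a Lyapunov function that is singular on the boundary of a planar wedge, then projections onto planes and a covering argument. Comets, Menshikov, Volkov and Wade [3] gave a simpler route to a limiting direction. It relies on a law of large numbers for $|\xi_t|$ which, as they note, is not available in the generality of [1]. Transience with $p>1+\beta$ moments, for radial drift asymptotic to $c|x|^{-\beta}$, is due to Menshikov and Wade [4].

The monograph [5] also treats angular asymptotics. I did not have that part of its text at hand, so the comparisons here are with [1–4].

### What is new

The main contribution is the proof of Theorem 1 in Section 3. It shows that, for suitable constants and a unit vector $v\perp u$, the function
$$V(x)=\log(1+|x|^2)-A\exp\left(\frac{\lambda\, v\cdot x}{|x|-b\,u\cdot x}\right)$$
has nonpositive drift at all but finitely many states in $W$. This treats all dimensions and angles at once. It needs no decomposition of the walk, central limit theorem, hitting estimate or chaining.

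The proof of Theorem 2 needs no projections, coverings or growth rates. It works for every $p>1+\beta$, an improvement suggested in [1, §2.4]. Theorem 3 is a by-product. It extends the tail bound of [2] to all $d\ge2$, all $\alpha<\pi$ and unbounded jumps.

Several ingredients are classical. Exponentiating a function with no critical points is the device behind E. Hopf's maximum principle (see [6, Chapter 3]), and barriers on cones for elliptic operators go back to Miller [7]. Lemma 2 and the use of logarithms and negative powers of $|x|$ belong to the Foster–Lamperti method [8, 9]. Sampling the walk every $n_0$ steps is taken from [1]. No result from these references is used in the proofs.

## 2. Three elementary facts

Write $Lf(x)=\mathbb E_xf(\xi_1)-f(x)$.

**Lemma 1.** *Let $p\in[1,2]$. Let $f:\mathbb R^d\to\mathbb R$ be bounded and $C^2$ on $\{|x|>1\}$, with first derivatives $O(|x|^{-1})$ and second derivatives $O(|x|^{-2})$. Then there is $C$ such that, for all large $|x|$ and all $y\in\mathbb R^d$,*
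$$|f(x+y)-f(x)-\nabla f(x)\cdot y|\le C(|y|/|x|)^p.\tag{1}$$
*Consequently, under (M$_p$),*
$$Lf(x)=\nabla f(x)\cdot\mu(x)+O(|x|^{-p}).\tag{2}$$

*Proof.* Put $s=|y|/|x|$. If $s\le1/2$, the left side of (1) is $O(s^2)$ by Taylor's formula. If $s>1/2$, it is $O(1+s)$ by the bounds on $f$ and $\nabla f$. In both cases it is $O(s^p)$. For (2), put $y=\Delta$ and take expectations. ∎

**Lemma 2.** *Let $V:S\to\mathbb R$ be bounded below, with $LV\le0$ on $D\subseteq S$. Almost surely on the event that $\xi_t\in D$ for all large $t$, the sequence $V(\xi_t)$ has a finite limit.*

*Proof.* Stopped when the walk leaves $D$, the process $V(\xi_t)$ is a supermartingale bounded below, so it converges. Hence the event
$$\{\xi_t\in D\text{ for all }t\ge m,\text{ and }V(\xi_t)\text{ has no finite limit}\}$$
is null for $m=0$, from every starting point. By the Markov property it is null for every $m$. ∎

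**Lemma 3.** *Assume (A1).*

*(a) For each $x\in S$ and each unit vector $w$, there are states $z_j$ accessible from $x$ with $|z_j|\to\infty$ and $\hat z_j\to w$.*

*(b) Let $U$ be the cone $W$ or a ball. For each state $z$, the mean number of visits to $z$ before leaving $U$ is bounded uniformly in the starting point.*

*(c) The walk is almost surely unbounded, and $|\xi_t|\to\infty$ almost surely on $\{\tau=\infty\}$.*

*Proof.* (a) Every point of $x+k\mathbb Z^d$ is accessible from $x$. Let $z_j$ be one nearest to $jw$.

(b) By (a) with $w=-u$, the walk started at $z\in U$ has some probability $q_z>0$ of leaving $U$ before returning to $z$. So the mean is at most $1/q_z$.

(c) By (b), a walk that stays in $U$ forever almost surely visits each lattice point finitely often, and so tends to infinity. When $U$ is a ball, this is impossible. ∎

## 3. Proof of Theorem 1

Since $|\mu|\le\sqrt B$, there is $K$ with $|\mu(x)|\le K/(1+|x|)$ on all of $S$.

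**Step 1: we may assume $n_0=1$.** Minkowski's inequality gives $\mathbb E_x|\xi_j-x|^2\le j^2B$. Since $1+|x|\le(1+|\xi_j|)(1+|\xi_j-x|)$,
$$|\mathbb E_x\xi_{n_0}-x|\le\sum_{j<n_0}\mathbb E_x\frac{K}{1+|\xi_j|}\le\frac{K}{1+|x|}\sum_{j<n_0}(1+j\sqrt B).$$
So the chain $(\xi_{n_0t})_{t\ge0}$ satisfies the hypotheses with $n_0=1$ and new constants $B,K$. If it leaves $W$, so does the original chain.

**Step 2: an angular coordinate that can always increase.** Choose $b\in(-1,\cos\alpha)$ and, using $d\ge2$, a unit vector $v\perp u$. Define
$$g(x)=\frac{v\cdot x}{|x|-b\,u\cdot x},\qquad g(0)=0.$$
Since $|b|<1$, this function is smooth away from $0$. It is homogeneous of degree $0$, so Lemma 1 applies to it. Its gradient is
$$\nabla g(x)=\frac{v-g(x)(\hat x-bu)}{|x|-b\,u\cdot x}.$$
If this vanishes, then $g(x)\ne0$, and taking the scalar product with $u$ gives $u\cdot\hat x=b<\cos\alpha$. Hence $\nabla g\neq0$ on $W\setminus\{0\}$. By compactness and homogeneity, there is $a>0$ such that
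$$\max_{y\in\{\pm ke_1,\dots,\pm ke_d\}}\nabla g(x)\cdot y\ge\frac{2a}{|x|}\qquad(x\in W\setminus\{0\}).$$

By (1) with $p=2$, the maximizing step $y$ increases $g$ by at least $a/|x|$ when $|x|$ is large. By (A1), that step has probability at least $\kappa$. Also, (2) and the drift bound give $Lg(x)=O(|x|^{-2})$.

Thus there are $C,R>0$ such that, for all $x$ in $D=\{x\in S\cap W:|x|\ge R\}$, the increment $G=g(\xi_1)-g(x)$ satisfies
$$\mathbb E_xG\ge-\frac{C}{|x|^2},\qquad \mathbb P_x\Big(G\ge\frac a{|x|}\Big)\ge\kappa.\tag{3}$$

**Step 3: the Lyapunov function.** Put $\rho(x)=1+|x|^2$ and $Q=2K+B+1$. Then
$$L\rho(x)=2x\cdot\mu(x)+\mathbb E_x|\Delta|^2\le Q,\qquad\text{and so}\qquad L(\log\rho)\le Q/\rho,\tag{4}$$
using $\log s\le s-1$.

For every real $s$ we have $e^s\ge1+s+\frac12\max(s,0)^2$. So (3) gives, for $\lambda>0$ and $x\in D$,
$$L(e^{\lambda g})(x)=e^{\lambda g(x)}\,\mathbb E_x[e^{\lambda G}-1]\ge e^{\lambda g(x)}\,\frac{\frac12\kappa a^2\lambda^2-C\lambda}{|x|^2}.$$
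Fix $\lambda>2C/(\kappa a^2)$, so that the numerator is positive. Since $g$ is bounded, for a large constant $A$ the bounded positive function $f=Ae^{\lambda g}$ satisfies
$$Lf\ge Q/\rho\quad\text{on }D.\tag{5}$$
By (4) and (5), the function $V=\log\rho-f$ has $LV\le0$ on $D$. It is bounded below, and $V(x)\to\infty$ as $|x|\to\infty$.

**Step 4: conclusion.** Almost surely on $\{\tau=\infty\}$ we have $|\xi_t|\to\infty$, by Lemma 3(c). In that case $\xi_t\in D$ for all large $t$, and $V(\xi_t)\to\infty$. By Lemma 2 this has probability zero. ∎

## 4. Proof of Theorem 2

By Jensen's inequality we may assume $p\le2$. Fix $\nu$ with $0<\nu<\min(\delta,\,p-1-\beta)$. For $w\in\mathbb R^d$ define
$$h(x)=\max(1,|x|)^{-\nu},\qquad F_w(x)=h(x)+|w|-w\cdot\hat x.$$
Then $F_w\ge h>0$, and Lemma 1 applies to $F_w$. For large $|x|$, (2) gives
$$\begin{aligned}
LF_w(x)&=-\nu|x|^{-1-\nu}\,\hat x\cdot\mu(x)-|x|^{-1}\,w\cdot\mu_\perp(x)+O(|x|^{-p})\\
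&\le-c\nu|x|^{-1-\beta-\nu}+O(|x|^{-1-\beta-\delta})+O(|x|^{-p}).
\end{aligned}$$
The first term dominates, by the choice of $\nu$. So there is $R_w\ge1$ with
$$LF_w(x)\le0\qquad(|x|\ge R_w).\tag{6}$$
It follows that
$$\min(F_w(\xi_t),\varepsilon)\ \text{ is a supermartingale whenever }0<\varepsilon\le R_w^{-\nu}.\tag{7}$$
Indeed, from a state with $F_w(x)\ge\varepsilon$ this process cannot increase. At a state with $F_w(x)<\varepsilon$ we have $h(x)<\varepsilon$, so $|x|>R_w$ and (6) applies.

*Transience.* By (7) with $w=0$, the sequence $\min(h(\xi_t),\varepsilon)$ converges almost surely. The walk is unbounded by Lemma 3(c), so the limit is $0$. Hence $|\xi_t|\to\infty$.

*Limiting direction.* By transience, (6) and Lemma 2, $F_w(\xi_t)$ converges almost surely for each $w$. Take $w=e_1,\dots,e_d$. Since $h(\xi_t)\to0$, it follows that $\hat\xi_t$ converges to a random unit vector $\theta$.

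*Full support.* Fix $x\in S$, a unit vector $w$ and $\varepsilon\in(0,R_w^{-\nu}]$. By Lemma 3(a), some state $z$ with $F_w(z)<\varepsilon$ is accessible from $x$. By (7) and bounded convergence,
$$\mathbb E_z\min(1-w\cdot\theta,\varepsilon)\le F_w(z)<\varepsilon.$$
So the event $\{1-w\cdot\theta<\varepsilon\}=\{|\theta-w|^2<2\varepsilon\}$ has positive probability under $\mathbb P_z$, and therefore under $\mathbb P_x$. As $\varepsilon$ can be arbitrarily small, $w$ lies in the support of the law of $\theta$. ∎

## 5. Proof of Theorem 3

The exit time of the original chain is at most $n_0$ times that of $(\xi_{n_0t})$. So we again assume $n_0=1$, and we keep the notation of Section 3. Define
$$H_t=\sum_{s<t}Q/\rho(\xi_s).$$

The set $\Gamma=(S\cap W)\setminus D$ is finite. By (5), on $S\cap W$ we have
$$Q/\rho\le Lf+(Q+\sup f)\mathbf 1_\Gamma.$$
Sum this along the path over $s<t\wedge\tau$ and take expectations. The $Lf$ terms contribute $\mathbb E_xf(\xi_{t\wedge\tau})-f(x)\le\sup f$. The remaining terms are bounded uniformly in $x$ and $t$, by Lemma 3(b). Letting $t\to\infty$, we get $M\in(0,\infty)$ with $\mathbb E_xH_\tau\le M$ for all $x$.

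Thus $\mathbb P_x(H_\tau>2M)\le1/2$ for all $x$. When $H$ first exceeds $2M$, it is at most $m:=2M+Q$. The strong Markov property at that time gives, by induction,
$$\mathbb P_x(H_\tau>jm)\le2^{-j}\qquad(j=0,1,2,\dots).\tag{8}$$

By (4), $\mathbb E_x\rho(\xi_1)\le\rho(x)+Q\le\rho(x)e^{Q/\rho(x)}$. So $\rho(\xi_t)e^{-H_t}$ is a positive supermartingale, and the maximal inequality gives
$$\mathbb P_x\Big(\sup_t\rho(\xi_t)e^{-H_t}>2^j\rho(x)\Big)\le2^{-j}.\tag{9}$$

Since $Q\ge1$, outside the events in (8) and (9) we have
$$\tau\le H_\tau\sup_{s<\tau}\rho(\xi_s)\le jm\,2^je^{jm}\rho(x)\le\Lambda^j\rho(x),\qquad\text{where }\Lambda=2e^{2m}.$$
Hence $\mathbb P_x(\tau>\Lambda^j\rho(x))\le2^{1-j}$. For $t\ge\rho(x)$, take $j=\lfloor\log_\Lambda(t/\rho(x))\rfloor$ to obtain
$$\mathbb P_x(\tau>t)\le4\,(\rho(x)/t)^{\gamma},\qquad\gamma=\frac{\log2}{\log\Lambda}.$$
For $t<\rho(x)$ this bound is trivial. ∎
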